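\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\renewcommand{\H}{\mathbb{H}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}

\title[Phase transitions for hard spheres in hyperbolic space]{Phase transitions for hard spheres in hyperbolic space: every radius in the plane and a sharp threshold in every dimension}
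\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bowen, Michelen and Perkins showed that the hard sphere model on the hyperbolic plane has a phase transition when the radius $r$ lies in a certain unbounded open set. We prove that it has one for every $r>0$. We also prove that there is a phase transition in $\H^d$ for every $d\ge2$ once $r\sqrt d$ exceeds an absolute constant, and we locate it: as $r\sqrt d\to\infty$, the uniqueness threshold is $e+o(1)$ divided by the volume of a ball of radius $2r$.
\end{abstract}
\maketitle

\section{Introduction}

The hard sphere model describes a gas of identical balls that may not overlap and do not otherwise interact. Simulations going back to \cite{AW} indicate that it freezes at high density, but we know of no proof of a phase transition in any Euclidean space. Bowen, Michelen and Perkins \cite{BMP} recently gave a proof in the hyperbolic plane for a certain set of radii. In this paper we remove the restriction on the radius, and we prove a phase transition in hyperbolic spaces of all dimensions.

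Fix $r>0$. A {\bf packing} is a set of points at mutual distances at least $2r$. The {\bf hard sphere model} at activity $\lambda$ on a bounded region of a Riemannian manifold is the Poisson process of intensity $\lambda$ on that region, conditioned to be a packing. A random packing of $\H^d$ is {\bf $(r,\lambda)$-Gibbs} if, for each bounded region $\Lambda$, its conditional law in $\Lambda$ given the points outside is the hard sphere model on the part of $\Lambda$ at distance at least $2r$ from those points. Let $\lambda_u(\H^d,r)$ be the infimum of the activities at which there is more than one Gibbs measure. A {\bf phase transition} occurs if $0<\lambda_u<\infty$.

Write $v_d(R)$ for the volume of a ball of radius $R$ in $\H^d$. Michelen and Perkins \cite{MP} proved that
\begin{equation}\label{eq:MP}
\lambda_u(\H^d,r)\ge e/v_d(2r).
\end{equation}
The main theorem of \cite{BMP} says that $\lambda_u(\H^2,r)<\infty$ for $r$ in an open set. That set contains a half-line and the radii $r_7<r_8<\cdots$ at which the densest packing comes from a tiling by equilateral triangles. The theorem gives no information about small radii, about $d\ge3$, or about the size of $\lambda_u$.

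Our first result settles the planar case. The {\bf intensity} of an isometry-invariant random packing is its expected number of points per unit volume.

\begin{theorem}\label{T:plane}
For every $r>0$ there is $\lambda_0<\infty$ such that, for every $\lambda\ge\lambda_0$, there are two isometry-invariant $(r,\lambda)$-Gibbs measures on $\H^2$ with different intensities. In particular, $\lambda_u(\H^2,r)<\infty$ for every $r>0$.
\end{theorem}

Our second result covers every dimension and shows that \eqref{eq:MP} is asymptotically sharp.

\begin{theorem}\label{T:sharp}
There are absolute constants $C,c>0$ with the following property. Suppose that $d\ge2$, that $r\sqrt d\ge C$, and that
\[
e+C\,\frac{\log(r\sqrt d)}{r\sqrt d}\ \le\ \lambda\, v_d(2r)\ \le\ \exp(cr\sqrt d).
\]
Then there is an $(r,\lambda)$-Gibbs measure on $\H^d$ that is not isometry-invariant. Consequently
\[
e\ \le\ \lambda_u(\H^d,r)\,v_d(2r)\ \le\ e+C\,\frac{\log(r\sqrt d)}{r\sqrt d}.
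\]
\end{theorem}

So each dimension has a phase transition at all large radii, and each radius has one in all large dimensions. The existence of non-invariant Gibbs measures at large activity is raised as a question in \cite[\S8]{BMP}; Theorem~\ref{T:sharp} provides them in the stated range.

\subsection{Packings on closed surfaces}
Theorem~\ref{T:plane} follows from a purely geometric statement. For a closed hyperbolic surface $M$, let $|M|$ be its area, $\sys(M)$ the length of its shortest closed geodesic, and $N(M)$ the largest size of a packing on it.

\begin{theorem}\label{T:surfaces}
For every $r>0$ there is $c>0$ with the following property. For every $L$ there are closed hyperbolic surfaces $M$ and $M^+$, of equal area and with systoles at least $L$, such that $M^+$ contains a $(2r+c)$-separated set of at least $N(M)+c|M|$ points.
\end{theorem}

Both surfaces look like $\H^2$ up to scale $L$, yet they hold different densities of disks. The step from such surfaces to Gibbs measures follows \cite[\S4]{BMP}.

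\subsection{Proof strategy}
The argument of \cite{BMP} starts from radii at which the densest packing is known. Our proof of Theorem~\ref{T:surfaces} needs no description of densest packings. We take a maximum packing on a surface and try to open all its contacts at once, allowing the surface itself to deform. If this succeeds, negative curvature lets us use the slack to insert a positive density of new disks. If it fails, linear programming duality gives a system of contact forces that derives from a potential $U\ge0$.

When the spectral gap of the surface is close to $1/4$, we show that $U$ cannot concentrate on a small set. It follows that the contacts, together with the approximate positions of the disks, determine the surface to high precision. There are only exponentially many such patterns, while the moduli space has dimension proportional to the area. So on some surface the contacts can be opened.

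The proof of Theorem~\ref{T:sharp} is independent of this. We run the model in a horoball. When $r\sqrt d$ is large, the intensity approximately solves a mean-field equation, and almost all of an excluded ball lies near one horosphere. The equation then acts like a delayed iteration of $x\mapsto\lambda v_d(2r)e^{-x}$, whose fixed point is unstable when $\lambda v_d(2r)>e$. Dense and sparse layers form next to the wall, and we show that they persist to every depth.

\subsection{Related work}
The duality between unjamming motions and stresses is standard in rigidity theory \cite{Con}. Kajigaya and Tanaka \cite{KT} showed that the energy of a weighted graph singles out a hyperbolic metric, and Lam \cite{Lam} characterized that metric by a weighted Delaunay decomposition. Proposition~\ref{P:rigid} is a stability statement of this kind, uniform in the genus. Its proof uses Codazzi tensors and their trace functional, as in \cite{BMS,BS}. Our counting step plays the role that annealed entropy plays in \cite{BMP}.

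The mean-field equation is that of Kirkwood and Monroe \cite{KM}. The constant $e$ was shown in \cite{MP} to be sharp for an associated tree recursion, and square waves in delay equations are studied in \cite{MN}. We derive the equation from a Poincar\'e inequality whose proof is taken from \cite{BCDP,KKO}. In $\R^d$ that inequality leads to uniqueness, as G\"obel, Jenssen, Michelen, Pappik, Perkins and Schiller \cite{GJ} proved. Here it is an ingredient in a proof of non-uniqueness.

\subsection{Outline of the paper}
\begin{itemize}
\item \S\ref{S:prelim} records facts about Gibbs measures and surfaces.
\item \S\ref{S:loose} sets up the alternative between loose and jammed packings.
\item \S\ref{S:spread} shows that the potential of a jammed packing is spread out.
\item \S\ref{S:rigid} shows that a jammed packing nearly determines its surface.
\item \S\ref{S:mf} derives the mean-field equation and \S\ref{S:layers} shows that its solutions oscillate.
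\item \S\ref{S:proofs} proves Theorems~\ref{T:surfaces}, \ref{T:plane} and \ref{T:sharp}.
\item \S\ref{S:open} lists what remains open.
\end{itemize}

\section{Preliminaries}\label{S:prelim}

Throughout, $\ell=2r$. We write $x_+=\max(x,0)$ and $x_-=\max(-x,0)$.

\subsection{Finite volume measures and their limits}
Let $\omega$ be a sample of the hard sphere model on $\Lambda$, and put $a(x,\omega)=\lambda\mathbf 1\{\dist(x,\omega)\ge\ell\}$. The definition of the model gives the Georgii--Nguyen--Zessin identity
\begin{equation}\label{eq:GNZ}
\EE\sum_{x\in\omega}F(x,\omega\setminus x)=\EE\int_\Lambda a(x,\omega)F(x,\omega)\,dx .
\end{equation}

\begin{lemma}\label{L:limit}
Let $\Lambda_j$ be bounded regions in hyperbolic $d$-manifolds, and suppose that $\Lambda_j$ contains an embedded ball of radius $R_j\to\infty$. Pull the hard sphere model on $\Lambda_j$ back to $B(o,R_j)\subset\H^d$ by an isometry onto such a ball. The isometry may be random, independently of the configuration. Then along a subsequence the expectation of every bounded measurable local function converges to its expectation under a Gibbs measure.
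\end{lemma}
\begin{proof}
On a fixed ball $B$, these laws have densities at most $e^{\lambda|B|}$ with respect to the Poisson law. Weak$^*$ compactness in $L^\infty$ and a diagonal argument give the limit. Since the interaction has finite range, the Gibbs property amounts to equalities between expectations of bounded local functions. Each of these holds for all large $j$.
\end{proof}

\subsection{Surfaces with large systole and large spectral gap}
All surfaces are closed, connected, oriented and hyperbolic unless we say otherwise. Let $\gap(M)$ be the smallest positive eigenvalue of $-\Delta$ on $M$.

\begin{fact}\label{F:surfaces}
For all $L,\delta>0$ there is a surface $M$ with $\sys(M)\ge L$ and $\gap(M)\ge\frac14-\delta$.
\end{fact}
\begin{proof}
Sample a surface from the Weil--Petersson measure and let the genus tend to infinity. Anantharaman and Monk \cite{AM} proved that $\P(\gap\ge\frac14-\delta)\to1$; see also \cite[Theorem 1.1]{HMT}. Mirzakhani and Petri \cite[Theorem 4.1]{MiP} proved that the number of primitive closed geodesics of length at most $L$ converges in law to a Poisson variable of finite mean. So $\P(\sys>L)$ has a positive limit.
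\end{proof}

\section{Loose and jammed packings}\label{S:loose}

In \S\S\ref{S:loose}--\ref{S:rigid} we fix $r$. The letters $c,C$ denote positive constants that depend only on $r$ and may change from line to line; subscripts show any further dependence. Systoles are assumed to exceed a large constant depending on $r$.

Let $\omega$ be a packing on $M$ with $N(M)$ points. Every point of $M$ is within distance $\ell$ of $\omega$. Fix a Delaunay triangulation with vertex set $\omega$ and edge set $E$. Its triangles have circumradius at most $\ell$ and side lengths $l_e\in[\ell,2\ell]$. They therefore range over a compact family of non-degenerate triangles, and the vertex degrees are bounded.

For $l'\in\R^E$ near $l$, glue hyperbolic triangles with side lengths $l'$ in the same pattern, and let $\Theta_v(l')$ be the total angle at $v$. Then $\Theta_v(l)=2\pi$, and the first two derivatives of $\Theta_v$ are bounded by $C$. Let $D\Theta_v$ be its differential at $l$.

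\begin{definition}
Let $0<\eta\le1$. An edge is {\bf tight} if $l_e\le\ell+\eta$. A vector $h\in[-1,1]^E$ is {\bf admissible} if $h_e\ge0$ on all tight edges. The packing is {\bf $\eta$-loose} if some admissible $h$ has $D\Theta_v(h)\ge\eta$ for all $v$. Otherwise it is {\bf $\eta$-jammed}.
\end{definition}

\subsection{Loose packings can be improved}

\begin{proposition}\label{P:loose}
Suppose that $\omega$ is $\eta$-loose and $\sys(M)\ge C_\eta$. Then there is a surface $M^+$ with $|M^+|=|M|$ and $\sys(M^+)\ge\sys(M)/2$ that contains an $(\ell+c_\eta)$-separated set of at least $N(M)+c_\eta|M|$ points.
\end{proposition}
\begin{proof}
Choose $c_0\in(0,1]$ with $|D\Theta_v(c_0\mathbf 1)|\le\frac12$ for all $v$, and put $l'=l+t(h+c_0\eta\mathbf 1)$. For small $t=t(r,\eta)>0$ we have
\[
\Theta_v(l')\ge2\pi+t\eta/2-Ct^2\ge2\pi,\qquad l'_e\ge\ell+\eps:=\ell+c_0\eta t
\]
for all $v$ and $e$. Let $(M',g')$ be the cone surface with these lengths. Mapping each triangle projectively in the hyperboloid model shows that $M'$ is $(1+Ct)$-bi-Lipschitz to $M$.

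We claim that the vertices are $(\ell+\eps)$-separated in the universal cover of $M'$. The cone angles are at least $2\pi$, so this cover is CAT$(-1)$ and its edges are shortest paths \cite[Chapters II.4, II.5]{BH}. This handles adjacent vertices. If $x,y$ are not adjacent, then in the cover of $M$ the closed disk with diameter $xy$ contains a third vertex $z$. One of $x,y$, say $x$, satisfies $\cosh\dist(z,x)\le\cosh^2(\frac12\dist(x,y))$, and hence $\dist(x,y)\ge\ell+c$. The claim follows if $t$ is small.

Let $g^+$ be the smooth hyperbolic metric in the conformal class of $g'$, and write $g'=e^{2\phi}g^+$. We use Ahlfors' argument \cite{Ahl}. The function $\phi$ tends to $-\infty$ at each vertex with angle greater than $2\pi$, and it satisfies $\Delta\phi=e^{2\phi}-1$ elsewhere. So $\phi\le0$ at its maximum, and $g^+\ge g'$. The resulting surface $M^+$ has the required systole, and it has area $|M|$ by Gauss--Bonnet. The set $\omega$ is $(\ell+\eps)$-separated in $M^+$.

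Put $\ell_1=\ell+\eps/2$ and choose $R$ with $(1-\ell_1/R)(\ell+\eps)\ge\ell_1$. Let $Z\subset M^+$ be a maximal $2R$-separated set, so that $|Z|\ge|M|/v_2(2R)$. The open balls $B(z,R)$, $z\in Z$, are disjoint and embedded. Define $\pi:M^+\to M^+$ in polar coordinates on each of them by
\[
(\rho,\vartheta)\mapsto\Big(\frac{(\rho-\ell_1)_+}{1-\ell_1/R},\ \vartheta\Big),
\]
and let $\pi$ be the identity elsewhere. This map does not increase $\rho$, so it is $(1-\ell_1/R)^{-1}$-Lipschitz. Choose for each point of $\omega$ a preimage at distance at least $\ell_1$ from $Z$. These preimages and $Z$ together form an $\ell_1$-separated set.
\end{proof}

\subsection{Jammed packings carry a stress}
Call a function on a triangle {\bf linear} if, in the hyperboloid model, it is the restriction of a linear function on $\R^{2,1}$. Equivalently, $\nabla^2U=UI$. Each $u\in[0,\infty)^\omega$ extends uniquely to a continuous function $U\ge0$ on $M$ that is linear on every triangle.

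The outward normal derivative $n_{T,e}$ of $U|_T$ is constant along the side $e$, because $\nabla^2U$ has no mixed term. If $e$ separates $T$ and $T'$, define the {\bf stress} $s_e=n_{T,e}+n_{T',e}$. Put $m_T=\int_TU$. By compactness, $m_T$ is comparable to the sum of the three vertex values, and
\begin{equation}\label{eq:local}
U+|\nabla U|\le Cm_T\ \text{ on }T,\qquad |s_e|\le C(m_T+m_{T'}).
\end{equation}
On crossing $e$, the gradient of $U$ jumps by $-s_e$ times the unit normal in the direction of crossing. The jumps around a vertex $v$ sum to zero. So if $\bt_{e,v}$ is the unit vector at $v$ pointing along $e$, then
\begin{equation}\label{eq:balance}
\sum_{e\ni v}s_e\bt_{e,v}=0 .
\end{equation}

\begin{lemma}\label{L:stress}
If $\omega$ is $\eta$-jammed, there is a function $U$ as above with $\int_MU=|M|$ and
\begin{equation}\label{eq:stress}
\sum_{e\text{ tight}}(s_e)_-+\sum_{e\text{ not tight}}|s_e|\le C\eta|M| .
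\end{equation}
\end{lemma}
\begin{proof}
Consider a triangle with sides $l_i$, opposite angles $\theta_i$, and altitude $a_1$ onto the first side. Differentiating the law of cosines gives
\[
\sinh a_1\,d\theta_1=dl_1-\cos\theta_3\,dl_2-\cos\theta_2\,dl_3 .
\]
The hyperbolic sine of the distance to the line through the first side is linear. Its vertex values are $(\sinh a_1,0,0)$ and its outward normal derivatives are $(-1,\cos\theta_3,\cos\theta_2)$. So $\sum_iu_i\,d\theta_i=-\sum_in_i\,dl_i$ for this function, and by symmetry and linearity for every linear function. Summing over triangles gives $\sum_vu_vD\Theta_v(h)=-\sum_es_eh_e$.

By the minimax theorem there is a probability vector $u$ for which this quantity is less than $\eta$ for every admissible $h$. Its maximum over admissible $h$ is the left side of \eqref{eq:stress}. Now rescale, using $\int U\ge c\sum_vu_v$.
\end{proof}

We call $U$ the {\bf potential} of the jammed packing.

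\section{The potential is spread over the surface}\label{S:spread}

Lift $U$ to $\H^2$ and set $U^*(x)=\int_{\H^2}e^{-3\dist(x,y)}U(y)\,dy$. This descends to a positive function on $M$ with
\begin{equation}\label{eq:star}
|\nabla U^*|\le3U^*,\qquad \int_MU^*\le C|M|,\qquad U^*\ge cm_T\ \text{ within distance $2$ of }T.
\end{equation}

\begin{proposition}\label{P:spread}
There is $c_*>0$, depending only on $r$, such that the following hold whenever $\eta\le c_*$, $\gap(M)\ge\frac14-c_*$, and $U$ is the potential of an $\eta$-jammed packing.
\begin{enumerate}
\item[(a)] $\int_M(cU^*-U)_+\le C\eta|M|$.
\item[(b)] For every $t>0$, the set $\{U^*<ce^{-t}\}$ has area at most $45t^{-2}|M|$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: $U$ grows at most exponentially, on average.} For a unit tangent vector $\xi$, let $u(t)$ be the value of $U$ at time $t$ along its geodesic, and put $y=u'-u$. For almost every $\xi$ the function $y$ is bounded and satisfies $y'=-y$ between edge crossings. It jumps by $-s_e\sin\vartheta$ when the geodesic crosses $e$ at angle $\vartheta$. Hence
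\[
y(0)\le\sum_{t_i<0}e^{t_i}(s_{e_i})_-,
\]
where $e_i$ is the edge crossed at time $t_i$. Under Liouville measure on the unit tangent bundle $SM$, the flux through $e$ is a constant times $l_e$. So \eqref{eq:stress} gives
\begin{equation}\label{eq:flow}
\int_{SM}(\partial_\xi U-U)_+\,d\xi\le C\eta|M| .
\end{equation}

Since $(e^{-t}u)'=e^{-t}y$, we have $u(t)\le e^t\big(u(0)+\int_0^\infty e^{-t'}y(t')_+\,dt'\big)$ for $t\ge0$. Multiply by $e^{-3t}\sinh t$ and integrate over $t$ and over the directions at $x$. This gives $U^*(x)\le CU(x)+\mathrm{err}(x)$. By \eqref{eq:flow} and the invariance of Liouville measure, $\int\mathrm{err}\le C\eta|M|$. This proves (a).

Fix $\delta\in(0,1]$. Call a triangle \emph{good} if $|\nabla U|\le(1+\delta)U$ on it, and \emph{bad} otherwise. On a bad triangle $T$,
\[
\int_{ST}(\partial_\xi U-U)_+\,d\xi\ge c_\delta m_T .
\]
If this failed, compactness would give a nonzero linear function on a triangle with $|\nabla U|\le U$ everywhere and $|\nabla U|\ge(1+\delta)U$ at some point. Its value and gradient would both vanish at that point, which is impossible. So by \eqref{eq:flow},
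\begin{equation}\label{eq:bad}
\sum_{T\text{ bad}}m_T\le C_\delta\eta|M| .
\end{equation}
We take $\eta$ small enough that this is at most $|M|/2$.

\emph{Step 2: a test function with Rayleigh quotient below $\frac14$.} Let $Q(\psi)=\int(|\nabla\psi|^2-\frac14\psi^2)$ and $V=U+\delta U^*$. On a good triangle, Cauchy--Schwarz gives $|\nabla V|^2/V\le(1+\delta)^2U+9\delta U^*$. On a bad triangle, \eqref{eq:local} and \eqref{eq:star} give $|\nabla V|^2/V\le Cm_T/\delta+18\delta U^*$. Therefore
\[
Q(\sqrt V)=\frac14\int\Big(\frac{|\nabla V|^2}{V}-V\Big)\le(C\delta+C_\delta\eta)|M| .
\]

On a good triangle with $m_T>0$ we have $U\ge cm_T$. We also have $\Delta U=2U$ there, so
\[
\Delta\sqrt U=\sqrt U\Big(1-\frac{|\nabla U|^2}{4U^2}\Big)\ge0 .
\]
Choose smooth $\chi_T\ge0$ supported in the interior of $T$, with $\|\chi_T\|_{C^2}\le C$ and $\int\chi_T\ge c$. Put $\chi=\sum_{T\text{ good}}\sqrt{m_T}\,\chi_T$, so that $Q(\chi)\le C|M|$. Since $0\le\sqrt V-\sqrt U\le\sqrt{\delta U^*}$, the bilinear form of $Q$ satisfies
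\[
Q(\sqrt V,\chi)=-\int\sqrt V\,\big(\Delta\chi+\tfrac14\chi\big)\le-\frac14\int\sqrt U\chi+C\sqrt\delta\,|M|\le(-c+C\sqrt\delta)|M| .
\]
Let $\psi=\sqrt V+\tau\chi$. Choosing first $\tau\le1$, then $\delta$, and then $\eta$ small in terms of $r$, we obtain $Q(\psi)\le-c_1|M|$ with $c_1=c_1(r)>0$. Also $0\le\psi\le C\sqrt{U^*}$.

\emph{Step 3: the spectral gap.} The assumption on $\gap(M)$ gives
\[
-c_1|M|\ge Q(\psi)\ge-c_*\int\psi^2-\frac1{4|M|}\Big(\int\psi\Big)^2 .
\]
As $\int\psi^2\le C|M|$, for small $c_*$ this forces $\int\sqrt{U^*}\ge c|M|$. Together with $\int U^*\le C|M|$, it shows that $U^*\ge c$ on a set of area at least $c|M|$.

Finally, $\log U^*$ is $3$-Lipschitz and we may assume $\gap(M)\ge\frac15$. So $\log U^*$ has variance at most $45$ under normalized area. By Chebyshev's inequality its mean is at least $-C$, and a second application of that inequality gives (b).
\end{proof}

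\section{A jammed packing nearly determines its surface}\label{S:rigid}

\subsection{A large family of surfaces}
Fix a surface $(M_0,g_0)$ with Levi-Civita connection $\nabla^0$. A field $b$ of endomorphisms of $TM_0$ is {\bf Codazzi} if $(\nabla^0_Xb)Y=(\nabla^0_Yb)X$. We use the following standard facts; see \cite{BS}.
\begin{itemize}
\item If $b$ is Codazzi and invertible, then $g_0(b\,\cdot,b\,\cdot)$ has Levi-Civita connection $b^{-1}\nabla^0b$ and curvature $-1/\det b$.
\item For every function $f$, the field $\nabla^2f-fI$ is Codazzi.
\item The symmetric trace-free Codazzi fields are the real parts of holomorphic quadratic differentials. They are divergence-free and form a space $\cQ$ of dimension $3|M_0|/2\pi$.
\end{itemize}
Let $\cQ_\eps=\{A\in\cQ:\|A\|_\infty\le\eps\}$. By Cauchy's estimates, $\|A\|_{C^3}\le C\|A\|_\infty$ and $\|A\|_\infty\le C\|A\|_2$ for $A\in\cQ$.

\begin{lemma}\label{L:family}
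Let $\eps\le c$. For each $A\in\cQ_\eps$ there is a smooth symmetric Codazzi field $b_A$ with $\det b_A=1$ and $\|b_A-I\|_{C^2}\le C\eps$. These fields satisfy $\|b_A-b_{A'}\|_2\ge\|A-A'\|_2$.
\end{lemma}
\begin{proof}
Take $b_A=I+A+\nabla^2f-fI$. The equation $\det b_A=1$ reads
\[
(2-\Delta)f=\det(A+\nabla^2f-fI).
\]
By the maximum principle and interior Schauder estimates, $(2-\Delta)^{-1}:C^{2,1/2}\to C^{4,1/2}$ has norm at most $C$. The right side is quadratic, so the contraction principle gives a solution with $\|f\|_{C^{4,1/2}}\le\eps$. It is smooth by elliptic regularity. Integration by parts shows that $\nabla^2f-fI$ is orthogonal to $\cQ$. So $A$ is the orthogonal projection of $b_A-I$ onto $\cQ$, which gives the last claim.
\end{proof}

Let $M_A$ be $M_0$ with the metric $g_A=g_0(b_A\,\cdot,b_A\,\cdot)$. It is hyperbolic, has the same area form as $M_0$, and is $(1+C\eps)$-bi-Lipschitz to $M_0$.

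\begin{lemma}\label{L:pigeon}
For all $K>0$ and $0<\eps\le1$ there is $w>0$, independent of $M_0$, with the following property. If $\cQ_\eps$ is divided into at most $e^{K|M_0|}$ classes, then some class contains $A,A'$ with $\|A-A'\|_2^2\ge w|M_0|$.
\end{lemma}
\begin{proof}
By the gradient estimate there are at most $C|M_0|$ points $x_i$ such that $\|A\|_\infty\le2\max_i|A(x_i)|$ for all $A\in\cQ$. Each matrix entry of $A(x_i)$ is a linear functional of norm at most $C$ on $(\cQ,\|\cdot\|_2)$. So $\cQ_\eps$ contains an intersection of at most $C|M_0|$ symmetric slabs of width at least $c\eps$.

\v Sid\'ak's lemma \cite{Sid} states that the standard Gaussian measure of an intersection of symmetric slabs is at least the product of their measures. Thus $\cQ_\eps$ has Gaussian measure at least $(c\eps)^{C|M_0|}$. A ball of radius $\sqrt{w|M_0|}$ has Gaussian measure at most its volume, which is at most $(Cw)^{\dim\cQ/2}$. For small $w$, therefore, $e^{K|M_0|}$ such balls cannot cover $\cQ_\eps$.
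\end{proof}

\subsection{A lower bound for the length of an edge}

\begin{lemma}\label{L:edge}
Let $\gamma:[0,l]\to\H^2$ be a smooth curve with $\ell\le l\le2\ell$, and let $(E_1,E_2)$ be a parallel orthonormal frame along it. Suppose that $\dot\gamma=pE_1+qE_2$ with $\frac12\le p\le2$ and $|q|\le\beta\le1$. Let $x'=\exp_{\gamma(0)}W_0$ and $y'=\exp_{\gamma(l)}W_1$, where $|W_0|,|W_1|\le\eps\le c$. Then
\[
\dist(x',y')\ge\int_0^lp\,dt+\langle W_1,E_1(l)\rangle-\langle W_0,E_1(0)\rangle-C\eps\beta^2 .
\]
\end{lemma}
\begin{proof}
In the hyperboloid model, $\dot E_1=p\gamma$ and $\dot E_2=q\gamma$. For $z\in\H^2$ define $\delta_t(z)$ and $\nu_t(z)$ by
\[
\sinh\delta_t(z)=\langle z,E_1(t)\rangle,\qquad\nu_t(z)=\langle z,E_2(t)\rangle .
\]
The function $\delta_t$ is the signed distance to a geodesic, so it is $1$-Lipschitz. Also $\langle z,\gamma\rangle=-(\cosh^2\delta_t+\nu_t^2)^{1/2}$. For $z\in\{x',y'\}$ all these quantities are bounded, and so
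\[
-\dot\delta_t=p\,(1+\nu_t^2/\cosh^2\delta_t)^{1/2}\ge p+c\nu_t^2,\qquad|\dot\nu_t|\le C\beta .
\]
Put $G(z)=\int_0^l\nu_t(z)^2\,dt$. Then $\delta_0(z)-\delta_l(z)\ge\int p+cG(z)$. Averaging the inequalities $\dist(x',y')\ge\delta_t(y')-\delta_t(x')$ for $t=0$ and $t=l$ gives
\[
\dist(x',y')\ge\int p+\delta_l(y')-\delta_0(x')+c\big(G(x')+G(y')\big).
\]

Write $\rho=|W_0|$ and $\langle W_0,E_1(0)\rangle=\rho\kappa$. Then $\delta_0(x')=\operatorname{arsinh}(\kappa\sinh\rho)$ and $\nu_0(x')^2=(1-\kappa^2)\sinh^2\rho$. The function $\kappa\mapsto\operatorname{arsinh}(\kappa\sinh\rho)-\kappa\rho$ vanishes at $\pm1$, and its second derivative is at most $\sinh^3\rho$ in absolute value on $[-1,1]$. Hence
\[
|\delta_0(x')-\langle W_0,E_1(0)\rangle|\le\eps\,\nu_0(x')^2\le C\eps\big(G(x')+\beta^2\big).
\]
The same bound holds at $y'$. For small $\eps$ the terms $C\eps G$ are absorbed by $cG$.
\end{proof}

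\subsection{Rigidity}

\begin{proposition}\label{P:rigid}
There is $\eps\in(0,\ell/2)$, depending only on $r$, such that for every $w>0$ there is $\eta\in(0,1]$ with the following property. Let $\gap(M_0)\ge\frac14-\frac12c_*$ and $A,A'\in\cQ_\eps$. Let $\omega$ be an $\eta$-jammed maximum packing on $M_A$, and let $\omega'$ be a packing on $M_{A'}$. Suppose that a bijection $x\mapsto x'$ from $\omega$ to $\omega'$ moves each point by $g_0$-distance at most $\eps$, and that
\[
\dist_{A'}(x',y')\le\ell+\eta\quad\text{whenever}\quad\dist_A(x,y)\le\ell+\eta .
\]
Then $\|A-A'\|_2^2<w|M_0|$.
\end{proposition}
\begin{proof}
We work on $M=M_A$, with its metric $\langle\cdot,\cdot\rangle$, its connection $\nabla$, and the rotation $J$ by $\pi/2$. For small $\eps$ and $\eta$, Proposition~\ref{P:spread} applies to the potential $U$ of $\omega$. Until the last step, constants do not depend on $\eps$, $w$ or $\eta$.

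For an edge $e=xy$ of the triangulation of $\omega$, put $l'_e=\dist_{A'}(x',y')$. Then $|l'_e-l_e|\le C\eps$ for all edges, and $|l'_e-l_e|\le\eta$ for tight edges. By \eqref{eq:local} and \eqref{eq:stress},
\begin{equation}\label{eq:upper}
\sum_es_e(l'_e-l_e)\le C\eta|M| .
\end{equation}
We will bound the same sum from below.

\emph{Step 1: an integral identity.} Put $B=b_A^{-1}b_{A'}$ and $D=b_{A'}-b_A$. Then $B$ is Codazzi for $\nabla$, and $g_{A'}=\langle B\,\cdot,B\,\cdot\rangle$ has connection $B^{-1}\nabla B$. Since $B$ is conjugate, by $b_A^{1/2}$, to a positive symmetric matrix of determinant $1$ close to $I$, we have
\begin{equation}\label{eq:trace}
\tr B-2\ge c|D|^2 .
\end{equation}

On a triangle $T$, the Codazzi equation and $\nabla^2U=UI$ show that the $1$-form $\langle J\nabla U,B\,\cdot\rangle$ has exterior derivative $U\tr B$ times the area form. On the positively oriented unit tangent $\bt$ of a side $e$, this $1$-form takes the value
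\[
n_{T,e}\langle\bt,B\bt\rangle+(\partial_{\bt}U)\langle J\bt,B\bt\rangle .
\]
The second term changes sign with $\bt$, so it cancels between the two triangles at $e$. Put $p_e=\int_e\langle\bt,B\bt\rangle$. Stokes' theorem, applied with $B$ and with $I$, gives
\begin{equation}\label{eq:stokes}
\sum_es_e(p_e-l_e)=\int_MU(\tr B-2).
\end{equation}

\emph{Step 2: moving the vertices.} Write $x'=\exp_xW_x$, using the exponential map of $g_{A'}$, with $|W_x|\le C\eps$. Orient $e$ from $x$ to $y$. Along $e$, the frame $(B^{-1}\bt,B^{-1}J\bt)$ is orthonormal and parallel for $g_{A'}$. In this frame $\bt$ has components $\langle\bt,B\bt\rangle$ and $\langle J\bt,B\bt\rangle$, and the second is at most $C|D|$ in absolute value. Lemma~\ref{L:edge} shows that
\[
r_e:=l'_e-p_e+\langle BW_x,\bt_{e,x}\rangle+\langle BW_y,\bt_{e,y}\rangle\ge-C\eps\sup_e|D|^2 .
\]
Also $|r_e|\le C$. By \eqref{eq:balance}, the terms containing $W$ cancel in $\sum_es_er_e$. Combining this with \eqref{eq:stress}, \eqref{eq:trace} and \eqref{eq:stokes}, we get
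\begin{equation}\label{eq:lower}
\sum_es_e(l'_e-l_e)\ge c\int U|D|^2-C\eps\sum_e(s_e)_+\sup_e|D|^2-C\eta|M| .
\end{equation}

\emph{Step 3: absorbing the error.} In this step tensor operations refer to $g_0$. Let $D^\circ$ be the trace-free part of $D$. Since $\det b_A=\det b_{A'}$, we have $\tr(\operatorname{adj}(b_A+b_{A'})D)=0$. Thus $\tr D=\langle\Gamma,D^\circ\rangle$ for a field $\Gamma$ with $\|\Gamma\|_{C^2}\le C\eps$. The Codazzi equation for $D$ becomes
\[
\operatorname{div}D^\circ=\tfrac12\,d\langle\Gamma,D^\circ\rangle .
\]
This linear system is a small perturbation of the Cauchy--Riemann equations, with coefficients bounded in $C^2$. Interior elliptic estimates give $|D(x)|^2\le C\int_{B(x,1)}|D|^2$. By \eqref{eq:local} and \eqref{eq:star},
\[
\sum_e(s_e)_+\sup_e|D|^2\le C\int U^*|D|^2 .
\]
We may assume $|D|\le1$. Proposition~\ref{P:spread}(a) then gives $\int U|D|^2\ge c\int U^*|D|^2-C\eta|M|$. So \eqref{eq:upper} and \eqref{eq:lower} yield $(c-C\eps)\int U^*|D|^2\le C\eta|M|$. We fix $\eps$ so that $C\eps\le c/2$.

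\emph{Step 4: conclusion.} Suppose that $\|A-A'\|_2^2\ge w|M|$. Then $\int|D|^2\ge w|M|$ by Lemma~\ref{L:family}. Proposition~\ref{P:spread}(b), with $45t^{-2}=w/2$, gives $\int U^*|D|^2\ge\frac12ce^{-t}w|M|$. This contradicts Step 3 when $\eta$ is small in terms of $r$ and $w$.
\end{proof}

\section{A mean-field equation in a horoball}\label{S:mf}

We turn to general $d\ge2$. The notation of \S\S\ref{S:loose}--\ref{S:rigid} is not used in this section or the next. Put
\[
n=d-1,\qquad V=v_d(\ell),\qquad z=\lambda V,\qquad\sigma=\frac{\tanh\ell}{\sqrt n},\qquad P=\frac{\log\cosh\ell}{\sigma}.
\]
Concavity of $\tanh$ gives $\frac\ell2\tanh\ell\le\log\cosh\ell\le\ell\tanh\ell$, and hence $r\sqrt n\le P\le2r\sqrt n$. We assume that $P$ exceeds a large absolute constant and that $e<z\le e^{P/320}$.

\subsection{The shape of a ball}
Write points of the upper half-space as $(\xi,e^{\sigma t})$ with $\xi\in\R^n$, and call $t$ the {\bf depth}. The volume element is $\sigma e^{-n\sigma t}\,d\xi\,dt$, and distances are given by
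\[
\cosh\dist=\cosh\sigma(t-t')+\tfrac12e^{-\sigma(t+t')}|\xi-\xi'|^2 .
\]
So if $y$ is uniform in $B(x,\ell)$, then $t(x)-t(y)$ has a density $k$, independent of $x$, with
\[
k(u)\ \propto\ \big(2e^{\sigma u}(\cosh\ell-\cosh\sigma u)\big)_+^{n/2}=\big(\sinh^2\ell-(e^{\sigma u}-\cosh\ell)^2\big)_+^{n/2}.
\]
The first form shows that $k$ is continuous and log-concave, and that $e^{-n\sigma u/2}k(u)$ is even. The second shows that its mode is $P$. Let $\bar k(v)=\int_{|u-P|\ge v}k(u)\,du$.

\begin{lemma}\label{L:kernel}
We have $k\le3$ and $\int|k'|\le6$. For $v\ge1$ we have $k(P\pm v)\le3e^{-v/8}$ and $\bar k(v)\le48e^{-v/8}$. Moreover,
\[
\kappa:=\int e^{-n\sigma u/2}k(u)\,du\le100e^{-P/16}.
\]
\end{lemma}
\begin{proof}
We have $\sigma\le1$ and
\[
\frac{k(P+v)}{k(P)}=\Big(1-\frac{(e^{\sigma v}-1)^2}{n\sigma^2}\Big)_+^{n/2}.
\]
For $|v|\le\frac14$ we have $|e^{\sigma v}-1|\le\sigma/2$, so the ratio is at least $\sqrt{3/4}$. Hence $k(P)\le3$, and $\int|k'|=2k(P)\le6$. For $|v|=1$ we have $|e^{\sigma v}-1|\ge\sigma/2$, so the ratio is at most $e^{-1/8}$. Log-concavity now gives the tail bounds.

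Since $r\sqrt n\ge1$, we have $n\sigma\ge\sqrt n\tanh(2/\sqrt n)\ge\frac12$. By evenness, $\kappa$ is twice the integral over $u\ge0$. Splitting that integral at $P/2$ gives $\kappa\le2\bar k(P/2)+2e^{-P/8}$.
\end{proof}

\subsection{The model in a slab}
Let $t_*$ be large, and let $\Lambda$ be the slab $\{0\le t\le t_*\}$ in the quotient of $\H^d$ by the horizontal translations $L\Z^n$. We choose $L$ so large that all balls of radius $t_*+\ell$ centered in $\Lambda$ are embedded. Let $\omega$ be a sample of the hard sphere model on $\Lambda$.

Define $K\phi(x)=\int_{B(x,\ell)\cap\Lambda}\phi$. The function $\phi=e^{n\sigma t/2}$ satisfies $K\phi\le\kappa V\phi$. So by Schur's test, $\|K\|\le\kappa V$ on $L^2(\Lambda)$, and $\lambda\|K\|\le z\kappa\le\frac12$.

Write $D_xF(\omega)=F(\omega\cup x)-F(\omega)$, $a_x=a(x,\omega)$, and $\cE(F)=\EE\int_\Lambda a_x(D_xF)^2\,dx$. We include the argument of \cite{BCDP,KKO} for the next lemma, since our space is not Euclidean.

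\begin{lemma}\label{L:poincare}
For bounded $F$ we have $\Var F\le2\cE(F)$.
\end{lemma}
\begin{proof}
Let $\cL F=\int a_xD_xF\,dx-\sum_{x\in\omega}D_xF(\omega\setminus x)$. This operator is bounded, because packings of $\Lambda$ have boundedly many points. By \eqref{eq:GNZ}, $-\EE[G\cL F]=\EE\int a_xD_xF\,D_xG\,dx$. So $\cL$ is self-adjoint. A function in its kernel is almost surely unchanged by the removal of a point, and is therefore constant.

When $a_x>0$, a direct computation gives
\[
D_x\cL F=\int_{\dist(x,y)\ge\ell}a_yD_xD_yF\,dy-\int_{\dist(x,y)<\ell}a_yD_yF\,dy-D_xF-\sum_{y\in\omega}D_xD_yF(\omega\setminus y).
\]
Insert this into $\EE(\cL F)^2=-\EE\int a_xD_xF\,D_x\cL F\,dx$ and apply \eqref{eq:GNZ} to the last sum. The result is
\[
\EE(\cL F)^2=\cE(F)+\EE\iint_{\dist<\ell}a_xa_yD_xFD_yF+\EE\iint_{\dist\ge\ell}a_xa_y(D_xD_yF)^2\ge(1-\lambda\|K\|)\cE(F).
\]
By the spectral theorem, $-\cL\ge\frac12$ on functions of mean zero.
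\end{proof}

By horizontal symmetry, the intensity of $\omega$ depends only on depth. Let $f(t)$ be $V$ times the intensity at depth $t$, with $f=0$ outside $[0,t_*]$. By \eqref{eq:GNZ}, $f(t)=z\,\P(\omega\cap B(x,\ell)=\emptyset)$ for $x\in\Lambda$ at depth $t$. The expected number of points in $B(x,\ell)$ is $W(t):=(k*f)(t)$.

\begin{proposition}\label{P:mf}
We have $0\le f\le z$, and $|f-ze^{-W}|\le\delta:=z^{5/2}\kappa$ on $[0,t_*]$.
\end{proposition}
\begin{proof}
Let $B=B(x,\ell)\cap\Lambda$, $N=|\omega\cap B|$, and $Y=\int_Ba_y\,dy$. Then $\EE Y=\EE N=W$. Since $|D_yY|\le\lambda K\mathbf 1_B(y)$, Lemma~\ref{L:poincare} gives
\[
\Var Y\le2\lambda^3\|K\|^2V\le2z^3\kappa^2 .
\]
We now argue as in the Chen--Stein method. Put $G(s)=\EE s^N$ for $0\le s\le1$. By \eqref{eq:GNZ}, $G'(s)=\EE[Ys^N]$. Hence
\[
|G'-WG|=|\operatorname{Cov}(Y,s^N)|\le\tfrac12\sqrt{\Var Y}\le z^{3/2}\kappa .
\]
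Integrating the derivative of $e^{-Ws}G(s)$ over $[0,1]$ gives $|e^{-W}-\P(N=0)|\le z^{3/2}\kappa$.
\end{proof}

\section{The layers persist}\label{S:layers}

We show that $W$ oscillates throughout the slab. The property that propagates is steepness.

\begin{definition}
A function $v$ on an interval is a {\bf rising $(b,m)$-front} with {\bf zone} $[p,q]$ if $v\le-b$ to the left of $p$, $v\ge b$ to the right of $q$, and on $(p,q)$ we have $|v|\le b$ and $v(t)-mt$ is non-decreasing. We allow $p=q$. The function is a {\bf falling} front if $-v$ is a rising one.
\end{definition}

The zone has length at most $2b/m$. The next lemma uses the variation-diminishing property of log-concave kernels \cite{Kar}.

\begin{lemma}\label{L:steep}
Let $v$ be a bounded rising $(b,m)$-front on $\R$ and let $H>0$. If $|(k*v)(t)|\le b-2mH$, then $(k*v)'(t)\ge m(1-\bar k(H))$.
\end{lemma}
\begin{proof}
Let $\phi$ be a continuous function that has slope $m$ on $[t-P-H,t-P+H]$ and is constant on each side of this interval. Choose its additive constant so that $(k*\phi)(t)=(k*v)(t)$. Then $|\phi|\le b$.

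The function $h=v-\phi$ is non-positive to the left of the zone, non-decreasing within it, and non-negative to its right. So there is $u_0$ such that $(u-u_0)h(u)\ge0$ almost everywhere. Also $\int k(t-u)h(u)\,du=0$.

We claim that $(k*h)'(t)\ge0$. If $k(t-u_0)=0$, then $h$ has one sign on the support of $k(t-\cdot)$. It then vanishes almost everywhere on that support, and the claim holds. Otherwise put $\beta=k'/k$, which is non-increasing where $k>0$. Then
\[
(k*h)'(t)=\int\big(\beta(t-u)-\beta(t-u_0)\big)k(t-u)h(u)\,du\ge0 .
\]
The lemma follows because $(k*\phi)'(t)=m(1-\bar k(H))$.
\end{proof}

Set
\[
a=\frac P{20},\qquad H=8\log P,\qquad\eps=\frac{320H}{P},\qquad m=\frac{\eps^2}{8H},\qquad\gamma=1+\eps .
\]
Then $2\eps/m=a$ and $\bar k(H)\le\eps/4$. Since $P$ is large, $\eps\le\frac1{10}$ and
\begin{equation}\label{eq:zeta}
\zeta:=6\delta+96ze^{-a/8}\le m\eps/2\le\eps^2/2 .
\end{equation}
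Indeed, $\zeta$ is exponentially small in $P$, while $m\eps$ is only polynomially small.

Assume that $z\ge e+15\eps$, and define $\alpha$ by $\alpha e^\alpha=z$. Convexity gives $\exp(2\eps+e^{2\eps})\le e+15\eps$ for $\eps\le\frac1{10}$, so $\alpha\ge e^{2\eps}$. Put $g=f-\alpha$ and $w=k*g=W-\alpha$. Define
\[
v=\alpha(e^{-w}-1)\ \text{ on }[0,t_*],\qquad v=-\alpha\ \text{ on }(-\infty,0).
\]
Then $w$ is $C^1$ and $|g|\le z$. On $(-\infty,t_*]$ we have $|v|\le z$ and, by Proposition~\ref{P:mf}, $|g-v|\le\delta$.

The decreasing map $x\mapsto\alpha(e^{-x}-1)$ fixes $0$ and has slope at most $-\gamma$ on $[-\eps,\eps]$. So on $[0,t_*]$, the inequality $\pm w\ge\eps$ implies $\mp v\ge\gamma\eps$. Moreover, an $(\eps,m)$-front of $w$ is a $(\gamma\eps,\gamma m)$-front of $v$ in the opposite direction, with a smaller zone. The next lemma passes from $v$ back to $w$.

\begin{lemma}\label{L:transfer}
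\begin{enumerate}
\item[(i)] If $\pm v\ge\gamma\eps$ on $[t-P-a,t-P+a]\subset(-\infty,t_*]$, then $\pm w(t)>\eps$.
\item[(ii)] Suppose that $v$ is a $(\gamma\eps,\gamma m)$-front on $[x_1,x_2]\subset(-\infty,t_*]$, with zone $[p,q]$ at distance more than $2a$ from the endpoints. Then $w$ is an $(\eps,m)$-front in the same direction on $[x_1+P+a,\,x_2+P-a]$, with zone contained in $[p+P-a,\,q+P+a]$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i) we have $\pm w(t)\ge\gamma\eps-\delta-2z\bar k(a)\ge\gamma\eps-\zeta>\eps$.

For (ii), suppose that the front is rising. Extend $v|_{[x_1,x_2]}$ by the constants $\mp\gamma\eps$ to a front $\tilde v$ on $\R$. Then $|g-\tilde v|$ is at most $\delta$ on $[x_1,x_2]$ and at most $2z$ everywhere. For $t$ in the stated interval, Lemma~\ref{L:kernel} gives
\begin{align*}
|w-k*\tilde v|&\le\delta+2z\bar k(a)\le\zeta,\\
|w'-(k*\tilde v)'|&\le6\delta+2z\big(k(P-a)+k(P+a)\big)\le\zeta .
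\end{align*}
If $|w(t)|\le\eps$, then $|(k*\tilde v)(t)|\le\eps+\eps^2/2\le\gamma\eps-2\gamma mH$. Lemma~\ref{L:steep} and \eqref{eq:zeta} then give
\[
w'(t)\ge\gamma m(1-\eps/4)-\zeta\ge m .
\]
By (i), within the stated interval, $w<-\eps$ to the left of $p+P-a$ and $w>\eps$ to the right of $q+P+a$. So $w$ crosses $[-\eps,\eps]$ exactly once, with slope at least $m$.
\end{proof}

\begin{proposition}\label{P:layers}
If $t_*\ge100P$, there is $\theta$ with $|\theta-t_*/2|\le3P$ such that
\[
|W(\theta+7a)-W(\theta-7a)|\ge2\eps .
\]
\end{proposition}
\begin{proof}
We construct $\theta_0=0,\theta_1,\theta_2,\dots$ with $19a\le\theta_{j+1}-\theta_j\le22a$, continuing as long as $\theta_j+40a\le t_*$, so that the following holds. On $[\theta_j-14a,\theta_j+14a]$ the function $v$ is a $(\gamma\eps,\gamma m)$-front whose zone has left endpoint $\theta_j$. The front is rising for even $j$ and falling for odd $j$. Recall that zones have length at most $a$ and that $P=20a$.

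For $0\le t\le14a$ we have $W(t)\le z\bar k(6a)\le\frac12$. So $w(t)\le-\eps$ and $v(t)\ge\gamma\eps$. Since $v=-\alpha$ on the negative axis, the claim holds for $j=0$ with zone $\{0\}$.

Assume the claim for an even $j$; the odd case is the same with signs reversed. By Lemma~\ref{L:transfer}(ii), $w$ is a rising $(\eps,m)$-front on $[\theta_j+7a,\theta_j+33a]$, with zone in $[\theta_j+19a,\theta_j+22a]$. So $v$ is a falling $(\gamma\eps,\gamma m)$-front on that interval. Let $\theta_{j+1}$ be the left endpoint of its zone.

It remains to lengthen the interval. The two fronts together show that $v\ge\gamma\eps$ on $(\theta_j+a,\theta_j+19a)$. By Lemma~\ref{L:transfer}(i), $w>\eps$ on $[\theta_j+33a,\theta_j+36a]$, and hence $v\le-\gamma\eps$ there. So $v$ is a falling front on $[\theta_j+5a,\theta_j+36a]$, which contains $[\theta_{j+1}-14a,\theta_{j+1}+14a]$. This completes the induction.

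Choose $j$ with $|\theta_j-t_*/2|\le2P$ and put $\theta=\theta_j+P$. By Lemma~\ref{L:transfer}(i), one of the values $w(\theta\pm7a)$ is greater than $\eps$ and the other is less than $-\eps$.
\end{proof}

\section{Proofs of the main theorems}\label{S:proofs}

\begin{proof}[Proof of Theorem~\ref{T:surfaces}]
Take $\eps$ from Proposition~\ref{P:rigid}. Given a surface $M_0$ of large systole, partition it into the Voronoi cells of a maximal $\eps/2$-separated set. There are at most $C_\eps|M_0|$ cells. Each has diameter at most $\eps$ and lies within distance $2\ell+2$ of at most $C_\eps$ others.

For every $A\in\cQ_\eps$ choose a maximum packing $\omega_A$ on $M_A$. Each cell contains at most one of its points. Given $\eta\le1$, the \emph{type} of $A$ records which cells are occupied, and which pairs of occupied cells hold points at $g_A$-distance at most $\ell+\eta$. There are at most $e^{K|M_0|}$ types, where $K$ depends on $r$ but not on $\eta$ or $M_0$.

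Take $w$ from Lemma~\ref{L:pigeon} for this $K$ and $\eps$. Then take $\eta$ from Proposition~\ref{P:rigid}. All of these constants depend only on $r$.

By Fact~\ref{F:surfaces}, we may choose $M_0$ with $\gap(M_0)\ge\frac14-\frac12c_*$ and with systole as large as we wish. Lemma~\ref{L:pigeon} gives $A,A'$ of the same type with $\|A-A'\|_2^2\ge w|M_0|$. Match the points of $\omega_A$ and $\omega_{A'}$ cell by cell. Proposition~\ref{P:rigid} shows that $\omega_A$ is not $\eta$-jammed. It is therefore $\eta$-loose, and Proposition~\ref{P:loose} applied to $M=M_A$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:plane}]
Theorem~\ref{T:surfaces} gives $c>0$ and surfaces $M_j,M_j^+$ with systoles tending to infinity. The ratios $N(M_j)/|M_j|$ are at most $1/v_2(r)$, so we may assume that they converge to some $\rho$.

Let $N_j^+\ge N(M_j)+c|M_j|$ be the size of the $(\ell+c)$-separated set on $M_j^+$, and let
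\[
Z_j(\lambda)=\sum_{k\ge0}\frac{\lambda^k}{k!}\operatorname{Vol}\{x\in(M_j^+)^k:\ x\text{ is $\ell$-separated}\}
\]
be the partition function. Moving each of the $N_j^+$ points by at most $c/2$ gives a packing, so $Z_j(\lambda)\ge(\lambda v_2(c/2))^{N_j^+}$. Also $Z_j(1)\le e^{|M_j|}$. The function $\log Z_j$ is convex in $\log\lambda$, and its derivative is the expected number of points. For $\lambda>1$ this expectation is therefore at least
\[
\frac{\log Z_j(\lambda)-\log Z_j(1)}{\log\lambda}\ge N_j^+-\frac{N_j^+|\log v_2(c/2)|+|M_j|}{\log\lambda}.
\]
Since $N_j^+\le|M_j|/v_2(r)$, the right side is at least $N(M_j)+\frac c2|M_j|$ whenever $\lambda\ge\lambda_0(r)$. On $M_j$ there are never more than $N(M_j)$ points.

Fix $\lambda\ge\lambda_0$. Lift both models to $\H^2$ using a uniformly random orthonormal frame of the surface. The lifts are isometry-invariant. By Lemma~\ref{L:limit}, subsequences converge to invariant Gibbs measures. One has intensity at most $\rho$, and the other has intensity at least $\rho+c/2$.
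\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sharp}]
We have $r\sqrt d/\sqrt2\le P\le2r\sqrt d$. So for suitable $C$ and $c$, the hypotheses imply that $P$ is large and that $e+15\eps\le z\le e^{P/320}$, with $\eps$ as in \S\ref{S:layers}.

Let $t_*\to\infty$, and apply Lemma~\ref{L:limit} to the slabs of \S\ref{S:mf}. We center the embedded ball at a point whose depth $\theta$ is given by Proposition~\ref{P:layers}, and we send the vertical direction to a fixed direction at $o$. Under the limiting Gibbs measure, two fixed balls of radius $\ell$ have expected numbers of points that differ by at least $2\eps$. So this measure is not isometry-invariant. Its images under isometries are also Gibbs measures, so uniqueness fails.

The stated range of $\lambda$ is nonempty when $C$ is large, which gives the upper bound on $\lambda_u$. The lower bound is \eqref{eq:MP}.
\end{proof}

\section{Open questions}\label{S:open}

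\subsection{Small radii in higher dimensions}
The proof of Theorem~\ref{T:plane} uses the moduli of hyperbolic surfaces. By Mostow rigidity, closed hyperbolic manifolds of higher dimension have none.

\begin{question}
Let $d\ge3$. Is $\lambda_u(\H^d,r)$ finite when $r\sqrt d$ is small?
\end{question}

\subsection{Larger activities}
Theorem~\ref{T:sharp} gives non-uniqueness on a bounded interval of activities. For $d\ge3$ we prove nothing beyond that interval, and for $d=2$ we have not shown that it reaches the range of Theorem~\ref{T:plane}.

\begin{question}
When $r\sqrt d$ is large, are there several Gibbs measures at every $\lambda>\lambda_u(\H^d,r)$?
\end{question}

\begin{question}
How fast does $\lambda_u(\H^2,r)\,v_2(2r)$ grow, if at all, as $r\to0$?
\end{question}

\end{document}
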